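\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ex}{\mathbf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Gnp}{\mathcal{G}(n,p)}
\newcommand{\N}{\mathcal{N}}
\newcommand{\la}{\lambda}

\title{A short proof of the normal to log-normal transition\\ for matchings in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gao and Sato showed that the number of matchings with $\ell$ edges in $\Gnp$ is asymptotically normal when $\ell=o(n\sqrt p)$ and log-normal when $\ell=\Omega(n\sqrt p)$, provided that $1-p=\Omega(1)$ and $p\ge n^{-1/8+\epsilon}$. We give a short, self-contained proof of this and of all their more precise theorems. The proof works whenever $p=\omega(n^{-1/2})$, which is the range they conjectured.
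\end{abstract}

\section{Introduction}

The binomial random graph $\Gnp$ is obtained from $K_n$ by retaining its edges independently, each with probability $p$. Ruci\'nski~\cite{R} determined when the number of copies of a fixed graph in $\Gnp$ is asymptotically normal. For several spanning graphs, perfect matchings among them, Janson~\cite{J} found a log-normal limit instead, and Gao~\cite{G} gave a general criterion for such limits. Gao and Sato~\cite{GS} connected the two behaviours: the number of matchings with $\ell$ edges passes from one to the other when $\ell$ has order $n\sqrt p$. A similar dichotomy is known for permanents of rectangular random matrices (see Rempa\l a and Weso\l owski~\cite{RW}). Our aim is to give a simple proof of the theorem of Gao and Sato.

The proof in~\cite{GS} treats small, large and near-perfect matchings separately, using switchings in each case. For small $\ell$, it classifies the tuples of matchings that dominate each central moment. For larger $\ell$, it estimates the number of pairs of matchings with a given intersection, deduces concentration in $\mathcal G(n,m)$, and transfers this to $\Gnp$ by the theorems of~\cite{G}.

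We instead compare the number of matchings directly with the number $m$ of edges of $\Gnp$. The only fact about matchings that we need is the probability~\eqref{eq:pi} that a random matching contains a given smaller one. In the subcritical case we use the standard orthogonal expansion, as in~\cite{J,RW}. A crude count of tuples of edge sets shows that its nonlinear part is negligible in every moment, so no leading structures have to be identified. In the supercritical case we multiply the number of matchings by $t^m$, for a suitable $t<1$, and apply Chebyshev's inequality to the product.

This reweighting is not new. Janson~\cite{J} already used a weight exponential in the number of edges. The work closest to ours is by Addario-Berry, Angel, Lugosi, R\'acz and Schramm~\cite{AALRS}, on the detection of planted subgraphs. Our variable $L$ in Section~\ref{s:super} is their likelihood ratio, and~\eqref{eq:second} is a form of their identity for its second moment. They prove $\ex L^2\to1$ for perfect matchings and spanning trees when $p=\omega(n^{-1/2})$. For perfect matchings they use truncated inclusion--exclusion, with separate estimates for small and large overlaps. We replace that step by one telescoping product (Lemma~\ref{l:overlap}), which holds for every $\ell$ and needs no case distinction. The rest of the second moment bound then follows from $1+x\le e^x$. Planted matchings of random size have been studied by Wee and Mao~\cite{WM} through the cluster expansion.

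As in~\cite{GS}, our limit theorems assume $1-p=\Omega(1)$. For the log-normal limit the only other assumption is $\ell^3=o(n^4p^2)$, which holds for all $\ell$ once $p=\omega(n^{-1/2})$. This confirms the conjecture made in the introduction of~\cite{GS}. We make no claim about the supercritical case when $\ell^3=\Omega(n^4p^2)$.

\section{Main results}

Let $0<p=p(n)<1$ and $1\le\ell=\ell(n)\le n/2$, and put $q=1-p$ and $N=\binom n2$. A matching with $j$ edges is called a $j$-matching. Write $s_j=n!/(2^j j!\,(n-2j)!)$ for the number of $j$-matchings in $K_n$. Let $X=X_{n,\ell}$ be the number of $\ell$-matchings in $\Gnp$, and let $m$ be the number of edges of $\Gnp$. Set
\[
\la=\ex X=s_\ell\, p^\ell,\qquad \sigma^2=\Var X,\qquad
\beta=\ell\sqrt{\frac{q}{Np}},\qquad Z=\frac{m-Np}{\sqrt{Npq}},
\]
and $\bar\sigma=\la\beta$. Since each edge of $K_n$ lies in $s_\ell\ell/N$ of the $\ell$-matchings, this is the quantity called $\bar\sigma$ in~\cite{GS}.

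The first two theorems concern the subcritical case.

\begin{thm}\label{t:moments}
If $1-p=\Omega(1)$ and $\ell=o(n\sqrt p)$, then for each fixed integer $k\ge2$,
\[
\frac{\ex(X-\la)^k}{\bar\sigma^k}\longrightarrow
\begin{cases}(k-1)!!&\text{for even }k,\\ 0&\text{for odd }k.\end{cases}
\]
\end{thm}

\begin{thm}\label{t:sub}
If $1-p=\Omega(1)$ and $\ell=o(n\sqrt p)$, then $(X-\la)/\sigma\xrightarrow{d}\N(0,1)$.
\end{thm}

The next theorem covers the supercritical case, although it needs no lower bound on $\ell$. We use the convention $\ln0=-\infty$.

\begin{thm}\label{t:super}
If $1-p=\Omega(1)$ and $\ell^3=o(n^4p^2)$, then
\[
\frac{\ln(e^{\beta^2/2}X/\la)}{\beta}\xrightarrow{d}\N(0,1).
\]
\end{thm}

Since $\ell^3\le n^3$, Theorems~\ref{t:sub} and~\ref{t:super} together give the transition.

\begin{cor}\label{c:main}
Let $1-p=\Omega(1)$ and $p=\omega(n^{-1/2})$. Then $X_{n,\ell}$ is
\begin{itemize}
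\item[(i)] asymptotically normal if $\ell=o(n\sqrt p)$;
\item[(ii)] asymptotically log-normal if $\ell=\Omega(n\sqrt p)$.
\end{itemize}
\end{cor}

We obtain Theorem~\ref{t:super} from the following more precise statement. Here $O_p(\theta)$ denotes a random variable whose ratio to $\theta$ is bounded in probability.

\begin{thm}\label{t:expansion}
If $\theta:=\ell^{3/2}/(Np)\to0$, then $X>0$ with probability tending to $1$, and
\[
\ln(X/\la)=\beta Z-\beta^2/2+O_p(\theta).
\]
\end{thm}

\noindent{\bf Remark}: In the numbering of the arXiv version of~\cite{GS}, Theorems~\ref{t:moments} and~\ref{t:sub} are Theorems~1 and~2 there, and Corollary~\ref{c:main} strengthens Corollary~4. Theorem~\ref{t:super} contains Theorems~3, 5 and~6 of~\cite{GS}. Indeed, their Theorem~5 assumes $\ell^3=o(n^4p^2)$, and the hypotheses of the other two imply $p=\omega(n^{-1/2})$.

\section{Proof of Theorems~\ref{t:moments} and~\ref{t:sub}}\label{s:sub}

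We identify matchings with their edge sets. Let $M$ be a uniformly random $\ell$-matching of $K_n$, and let $0\le j\le\ell$. Since $M$ contains exactly $\binom\ell j$ of the $j$-matchings, symmetry shows that it contains any given one with probability
\begin{equation}\label{eq:pi}
\pi_j=\binom\ell j\Big/s_j=\prod_{i=0}^{j-1}\frac{2(\ell-i)}{(n-2i)(n-2i-1)}.
\end{equation}

For an edge $e$ of $K_n$, let $\xi_e$ be the indicator that $e$ is in $\Gnp$, and put $\eta_e=\xi_e/p-1$. The $\eta_e$ are independent, with $\ex\eta_e=0$, $\ex\eta_e^2=q/p$ and $|\eta_e|\le1/p$. The ratio $X/\la$ is the average over $M$ of $\prod_{e\in M}(1+\eta_e)$. On expanding this product, the linear terms contribute $(\ell/N)\sum_e\eta_e=\beta Z$. Hence
\begin{equation}\label{eq:expand}
\frac X\la=1+\beta Z+R,\qquad R=\sum_{S}\pi_{|S|}\prod_{e\in S}\eta_e,
\end{equation}
where $S$ runs over the matchings of $K_n$ with $2\le|S|\le\ell$.

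\begin{lemma}\label{l:R}
If $\ell\le n/8$, $Npq\ge1$ and $\beta\le1/2$, then $\ex R^k\le e^{2^k}(2\beta)^{2k}$ for every even $k\ge2$.
\end{lemma}

We first deduce the two theorems from this lemma.

\begin{proof}[Proof of Theorems~\ref{t:moments} and~\ref{t:sub}]
The assumptions give $\ell=o(n)$, $\beta\to0$ and, as $\ell\ge1$, also $Npq\to\infty$. By~\eqref{eq:expand},
\[
(X-\la)/\bar\sigma=Z+R/\beta,
\]
and by Lemma~\ref{l:R} every fixed even moment of $R/\beta$ tends to $0$. The standardised binomial variable $Z$ converges to $\N(0,1)$ in distribution and in all moments, since its $j$-th cumulant is $O((Npq)^{1-j/2})$ for each $j\ge3$. The binomial theorem and the Cauchy--Schwarz inequality now give $\ex(Z+R/\beta)^k=\ex Z^k+o(1)$, which proves Theorem~\ref{t:moments}. In particular $\sigma\sim\bar\sigma$. As $R/\beta\to0$ in probability, Theorem~\ref{t:sub} follows.
\end{proof}

\subsection{Proof of Lemma~\ref{l:R}}

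Since $\ell\le n/8$, each factor in~\eqref{eq:pi} is at most $2\ell/(n-2\ell)^2\le2\ell/N$, so $\pi_j\le(2\ell/N)^j$. Also $\ell/(Np)=\beta/\sqrt{Npq}\le\beta$. For $d\ge2$ we have $|\ex\eta_e^d|\le p^{2-d}\,\ex\eta_e^2=qp^{1-d}$, and therefore
\begin{equation}\label{eq:edge}
\Big(\frac{2\ell}N\Big)^d\,|\ex\eta_e^d|
\le\frac{2^d\beta^2}{N}\Big(\frac{\ell}{Np}\Big)^{d-2}
\le\frac{(2\beta)^d}{N}.
\end{equation}
The final bound also holds for $d=1$, since $\ex\eta_e=0$.

Expand $\ex R^k$ as a sum over tuples $(S_1,\dots,S_k)$. Consider a tuple whose union $U$ has $r$ edges, and let $d(e)$ be the number of indices $i$ with $e\in S_i$. Then $\sum_{e\in U}d(e)=\sum_i|S_i|\ge2k$. By independence and~\eqref{eq:edge}, the term of this tuple has absolute value at most
\[
\prod_{e\in U}\Big(\frac{2\ell}N\Big)^{d(e)}|\ex\eta_e^{d(e)}|\le N^{-r}(2\beta)^{2k}.
\]
There are at most $N^r/r!$ choices for $U$, and at most $2^{kr}$ choices for its $k$ subsets $S_i$. Thus
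\[
\ex R^k\le(2\beta)^{2k}\sum_{r\ge0}\frac{2^{kr}}{r!}=e^{2^k}(2\beta)^{2k}.\tag*{\qed}
\]

\section{Proof of Theorems~\ref{t:super} and~\ref{t:expansion}}\label{s:super}

\subsection{The overlap of two matchings}

Let $M$ and $M'$ be independent uniformly random $\ell$-matchings of $K_n$, and let $J=|M\cap M'|$.

\begin{lemma}\label{l:overlap}
Let $1\le\ell\le n/2$ and $y\ge0$, and put $\mu=\ell^2y/N$. Then
\[
\ex(1+y)^J\le e^{\mu}\,(1+4\mu^2/n).
\]
\end{lemma}

\begin{proof}
Let $1\le j\le\ell$. Summing~\eqref{eq:pi} over the $j$-subsets of $M'$ gives
\[
\ex\binom Jj=\binom\ell j\pi_j=\frac1{j!}\prod_{i=0}^{j-1}\frac{2(\ell-i)^2}{(n-2i)(n-2i-1)}.
\]
The factor with $i=0$ equals $\ell^2/N$. Since $2\ell\le n$, we have $(\ell-i)/(n-2i)\le\ell/n$, so each factor with $i\ge1$ is at most
\[
\frac{2\ell^2}{n^2}\cdot\frac{n-2i}{n-2i-1}\le\frac{\ell^2}N\cdot\frac{n-2i+1}{n-2i-1}.
\]
The product of the last fractions over $1\le i\le j-1$ telescopes to
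\[
\frac{n-1}{n-2j+1}=1+\frac{2(j-1)}{n-2j+1}\le1+\frac{4j(j-1)}n,
\]
where we used $2j(n-2j+1)-n=(2j-1)(n-2j)\ge0$. Hence
\[
\ex(1+y)^J=\sum_{j=0}^{\ell}y^j\,\ex\binom Jj
\le\sum_{j\ge0}\frac{\mu^j}{j!}\Big(1+\frac{4j(j-1)}n\Big)
=e^\mu\Big(1+\frac{4\mu^2}n\Big).\qedhere
\]
\end{proof}

\subsection{The reweighted count}

Put
\[
\delta=\frac{\ell}{Np},\qquad a=p\delta=\frac\ell N,\qquad t=1-\delta,
\]
so that $\beta^2=q\ell\delta$ and $\theta^2=\ell\delta^2$. Assume that $\delta\le1/2$, and define
\[
L=\frac{Xt^m}{\ex(Xt^m)}.
\]
To motivate the choice of $t$, note that a graph with about $Np$ edges has on average a proportion of about $\delta$ of its $\ell$-matchings through each edge. The weight $t^m$ compensates for this.

\begin{lemma}\label{l:L}
If $\delta\le1/2$, then $\ex L^2\le e^{40\theta^2}$.
\end{lemma}

\begin{proof}
For any set $F$ of edges of $K_n$ and any $x>0$, independence gives
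\[
\ex\Big(x^m\prod_{e\in F}\xi_e\Big)=(px)^{|F|}(q+px)^{N-|F|}.
\]
Take $x=t$ and sum over the $\ell$-matchings $F$. As $q+pt=1-a$, we get
\begin{equation}\label{eq:first}
\ex(Xt^m)=\la\,t^\ell(1-a)^{N-\ell}.
\end{equation}
Next take $x=t^2$ and $F=M\cup M'$, which has $2\ell-J$ edges. Writing $u=q+pt^2=(1-a)^2+aq\delta$ and summing over all pairs of matchings, we get
\[
\ex(X^2t^{2m})=\la^2t^{4\ell}u^{N-2\ell}\,\ex\Big(\frac{u}{pt^2}\Big)^J.
\]
Division by the square of~\eqref{eq:first} yields
\begin{equation}\label{eq:second}
\ex L^2=\Big(1-\frac{q\delta}{1-a}\Big)^{2\ell}
\Big(1+\frac{aq\delta}{(1-a)^2}\Big)^{N-2\ell}\,
\ex\Big(1+\frac q{pt^2}\Big)^J.
\end{equation}
The first factor is at most $e^{-2q\ell\delta}=e^{-2\beta^2}$. Since $0\le N-2\ell=N(1-2a)\le N(1-a)^2$, the second is at most $e^{Naq\delta}=e^{\beta^2}$. Lemma~\ref{l:overlap} applies to the third with $\mu=\beta^2/t^2$. Therefore
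\[
\ln\ex L^2\le\beta^2(t^{-2}-1)+\frac{4\beta^4}{nt^4}
\le8\ell\delta^2+\frac{64\ell^2\delta^2}{n}\le40\theta^2,
\]
using $t\ge1/2$, $1-t^2\le2\delta$, $\beta^2\le\ell\delta$ and $\ell\le n/2$.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{t:expansion}]
We have $\delta\le\theta\to0$, so Lemma~\ref{l:L} applies for large $n$. As $\ex L=1$, it gives $\Var L=O(\theta^2)$. By Chebyshev's inequality, $L=1+O_p(\theta)$. In particular $X>0$ with probability tending to $1$, and $\ln L=O_p(\theta)$.

By~\eqref{eq:first}, $X/\la=L\,t^{\ell-m}(1-a)^{N-\ell}$. Since $\ell=Np\delta=Na$, taking logarithms gives
\begin{align*}
\ln(X/\la)=\ln L&-(m-Np)\ln(1-\delta)\\
&-Np(1-\delta)\ln(1-\delta)+N(1-a)\ln(1-a).
\end{align*}
Now $(m-Np)\delta=\beta Z$, $\ex Z^2=1$ and $\beta\delta\le\theta$. So the second term on the right is
\[
\beta Z\,(1+O(\delta))=\beta Z+O_p(\theta).
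\]
From $(1-x)\ln(1-x)=-x+x^2/2+O(x^3)$, the last two terms add up to
\[
\Big(\ell-\frac{\ell\delta}2\Big)+\Big(-\ell+\frac{\ell a}2\Big)+O(\ell\delta^2)=-\frac{\beta^2}2+O(\theta^2).
\]
The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:super}]
The assumption $\ell^3=o(n^4p^2)$ says that $\theta\to0$, and hence $\delta\to0$. As $q=\Omega(1)$, we have $\theta/\beta=\sqrt{\delta/q}\to0$ and $Npq=q\ell/\delta\to\infty$. Theorem~\ref{t:expansion} and the central limit theorem for $Z$ now give
\[
\frac{\ln(e^{\beta^2/2}X/\la)}{\beta}=Z+O_p(\theta/\beta)\xrightarrow{d}\N(0,1).\qedhere
\]
\end{proof}

\end{document}
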